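# Asymptotic form of the virial coefficients of confined hard spheres, and an upper limit to the density expansion

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the large-order behavior of the virial coefficients of hard spheres in a container of arbitrarily large size. They oscillate in sign, and their radius of convergence is at most $1/B_2$, which tends to the packing density 1/4 in three dimensions. The upper bound previously available was the close packing density. The limit 1/4 also applies to the density expansions of the $k$-particle correlation functions in the thermodynamic limit, unless these functions grow like $\exp(ck^{3/2})$. Under the same growth restriction, every analytic continuation of the dilute fluid gives the equilibrium pressure. It can therefore neither follow a metastable branch nor have a pole at random close packing. The radius of convergence of the limiting pressure series alone is not determined.

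## 1. Introduction

Let the volume of one sphere be the unit of volume, so that the number density equals the packing density $\xi$. The reduced pressure $\Pi=P/k_BT$ has the expansion

$$\Pi=\xi+B_2\xi^2+B_3\xi^3+\dots \tag{1}$$

In dimension $d$ we have $B_2=2^{d-1}$, and for $d=3$ we have $B_3=10$.

From approximate estimates of the Mayer integrals, Bonneville [1] proposed that in three dimensions

$$B_p\cong g_1\,\xi_0^{\,1-p},\qquad \xi_0=2/\pi, \tag{2}$$

and that the series describes the metastable fluid up to a simple pole at $\xi_0$. The computed coefficients are indeed positive [2]. Clisby and McCoy have nevertheless argued that sign changes may occur at higher orders [3].

The rigorous theory goes back to Lebowitz and Penrose [4]. They distinguished the radius of convergence $R(\Lambda)$ in a container $\Lambda$ from the radius $R_\infty$ of the series whose coefficients are the infinite-volume limits $B_p$. They showed that both are at least $0.1447\times2^{-d}$, and that $R(\Lambda)$ is at most the maximum packing density. Later work has raised the lower bounds, for the pressure [5], for the correlation functions [6] and in the canonical ensemble [7]. Good upper bounds exist for the activity series [8]. We know of no improvement of the upper bound on $R(\Lambda)$, and of no upper bound for the density expansions of the correlation functions.

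As for metastability, Lanford and Ruelle [9] showed that a translation-invariant probability measure obeying the equilibrium equations is an equilibrium state. An analytic continuation, however, need not be positive. Isakov [10] excluded a continuation of the pressure for the Ising model at low temperature, by a method that requires a small parameter.

In this paper we will prove an asymptotic formula for the virial coefficients in a container, together with the following bounds, displayed for $d=3$.

| density expansion | earlier upper bound known to us | present bound |
|---|---|---|
| pressure in a large container | 0.7405 [4] | $1/4+o(1)$ |
| canonical pressure of $N$ spheres | none | $1/4$ for all $N\ge2$, and $0.2133$ as $N\to\infty$ |
| infinite-volume correlation functions of growth $\exp o(k^{3/2})$ | none | $1/4$ |

The law (2) thus fails in every sufficiently large cubic container. Read as a statement on the limiting numbers $B_p$ alone, it is neither proved nor disproved here (see section 6.2).

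## 2. The virial coefficient computation in the complex activity plane

We consider spheres of diameter $\sigma$ in dimension $d\ge2$. Their centres lie in $\Lambda$, a bounded open set or a flat torus of volume $V$. The grand partition function is the polynomial

$$\Xi_\Lambda(z)=\sum_{N=0}^{M}Q_Nz^N,\qquad Q_N=\frac1{N!}\,\mathrm{vol}\{\mathbf x\in\Lambda^N:\ |x_i-x_j|\ge\sigma\ \text{for } i\neq j\}. \tag{3}$$

Here $M$ is its degree, and we put $\xi_{\max}=M/V$. Note that $|\Xi_\Lambda(z)|\le e^{V|z|}$.

The density is the rational function

$$\xi_\Lambda(z)=\frac{z\,\Xi_\Lambda'(z)}{V\,\Xi_\Lambda(z)}=z+O(z^2). \tag{4}$$

Let $z(\xi)$ be its inverse near the origin. The coefficients $B_p(\Lambda)$ are those of $\Pi(\xi)=V^{-1}\log\Xi_\Lambda(z(\xi))$. From $z\,\Pi'=\xi\,z'$ we get

$$z(\xi)=\xi\exp\sum_{p\ge2}\frac{p}{p-1}B_p(\Lambda)\,\xi^{p-1}=\xi+2B_2(\Lambda)\,\xi^2+\dots \tag{5}$$

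The second coefficient is

$$B_2(\Lambda)=\frac1{2V}\,\mathrm{vol}\{(x,y)\in\Lambda^2:|x-y|<\sigma\}. \tag{6}$$

It tends to $2^{d-1}$ for large cubes, and equals $2^{d-1}$ on a cubic torus of side greater than $2\sigma$.

We will need the behavior of $\xi_\Lambda$ on the two real half-axes.

(i) For $z>0$, $Vz\,\xi_\Lambda'(z)$ is the variance of the particle number and is positive. Hence $\xi_\Lambda$ maps $[0,\infty)$ onto $[0,\xi_{\max})$ with positive derivative.

(ii) For a repulsive potential the Mayer coefficients alternate in sign [11]. Thus $-\xi_\Lambda(-w)$ is a power series in $w$ with non-negative coefficients. By Pringsheim's theorem its radius of convergence $w_0$ is a singular point, which must be a pole since the function is rational. Hence $\xi_\Lambda$ maps $(-w_0,0]$ onto $(-\infty,0]$ with positive derivative.

It follows that $z(\xi)$ and $\Pi(\xi)$ continue analytically along the whole interval $(-\infty,\xi_{\max})$.

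## 3. Upper bound on the radius of convergence

We use Bieberbach's inequality [12]: if $t+a_2t^2+\dots$ is holomorphic and injective in $|t|<1$, then $|a_2|\le2$.

(i) *Grand canonical ensemble.* By equ.(5), $z(\xi)$ is holomorphic in $|\xi|<R(\Lambda)$. The identities

$$\Xi_\Lambda(z(\xi))=e^{V\Pi(\xi)},\qquad z(\xi)\,\Xi_\Lambda'(z(\xi))=V\xi\;\Xi_\Lambda(z(\xi))$$

hold near the origin, and therefore in that whole disc. The first shows that $\Xi_\Lambda(z(\xi))$ never vanishes. The second then reads $\xi_\Lambda(z(\xi))=\xi$, so $z(\xi)$ is injective. Applying Bieberbach's inequality to $z(rt)/r$ for every $r<R(\Lambda)$ gives the following.

**Theorem 1.** *In every container,*

$$R(\Lambda)\le 1/B_2(\Lambda). \tag{7}$$

With the lower bound of ref.[4], large containers satisfy

$$0.1447\le 2^dR(\Lambda)\le2+o(1).$$

The radius is thereby fixed within a factor 14 in every dimension. The proof uses only that $\Xi_\Lambda$ is entire, so it gives $R(\Lambda)\le1/|B_2(\Lambda)|$ for any stable pair potential.

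(ii) *Canonical ensemble.* This is the ensemble from which ref.[1] starts. Put $N\ge2$ spheres on a cubic torus of side greater than $N\sigma$. No cycle of a Mayer graph can then wind around the torus. Each connected component of a graph contributes $V$ times a constant, so $N!\,Q_N$ is a monic polynomial of degree $N$ in $V$, without constant term.

Write $N!\,Q_N=\prod_{j=1}^N(V-Nx_j)$. With $\xi=N/V$ we obtain

$$\frac{\partial\log Q_N}{\partial V}=\frac1N\sum_{j=1}^N\frac{\xi}{1-x_j\xi},\qquad B_p(N)=\frac1N\sum_{j=1}^N x_j^{\,p-1}. \tag{8}$$

These are the $N$-dependent coefficients of Lebowitz and Percus [13], written in analogy with the moments of chromatic roots [14]. They are exact sums of geometric sequences. Their radius of convergence is $R_N=1/\max|x_j|$.

The terms of order $1/V$ and $1/V^2$ come from the graphs with one edge, the graphs with two edges and the triangles. With $m=N(N-1)/2$,

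$$\frac{N!\,Q_N}{V^N}=1-\frac{2mB_2}{V}+\frac{2m(m-1)B_2^2-3\binom N3B_3}{V^2}+\dots$$

Therefore

$$B_2(N)=\Big(1-\frac1N\Big)B_2,\qquad B_3(N)=\Big(1-\frac1N\Big)\Big[\Big(1-\frac2N\Big)B_3+\frac{2B_2^2}N\Big]. \tag{9}$$

One of the $x_j$ is zero, so the other $N-1$ have mean $B_2$. This gives $R_N\le2^{1-d}$.

Moreover $\mathrm{Re}(x^2)=2(\mathrm{Re}\,x)^2-|x|^2$. The Cauchy–Schwarz inequality then gives $B_3(N)\ge2B_2(N)^2-R_N^{-2}$, that is

$$R_N^{-2}\ge\Big(1-\frac1N\Big)\Big(1-\frac2N\Big)(2B_2^2-B_3). \tag{10}$$

For $d=3$ the last factor is 22, so that $\limsup R_N\le1/\sqrt{22}<0.2133$.

## 4. Consequence: asymptotic value of the virial coefficients

We return to the grand canonical ensemble and assume $B_2(\Lambda)\,\xi_{\max}>1$. This holds for all large cubes and cubic tori in three dimensions, where the simple cubic packing already gives $\liminf\xi_{\max}\ge\pi/6$. By Theorem 1, $R=R(\Lambda)$ is then less than $\xi_{\max}$.

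The function $z(\xi)$ is a branch of the inverse of a rational function. At each point $\xi_*$ of the circle $|\xi|=R$ it thus has a limit $z_*$ on the Riemann sphere, with $\xi_\Lambda(z_*)=\xi_*$. Three values of $z_*$ are excluded:

- $z_*$ is not infinite, because $\xi_\Lambda(\infty)=\xi_{\max}>R$;
- $z_*$ is not a zero of $\Xi_\Lambda$, because those are poles of $\xi_\Lambda$;
- $z_*$ is not zero, because $\xi_*\ne0$.

If $\xi_\Lambda'(z_*)\ne0$, both $z$ and $\Pi$ are regular at $\xi_*$. Otherwise $\xi_\Lambda-\xi_*$ vanishes at $z_*$ to some order $\kappa_*\ge2$. Then $z-z_*$ is a convergent series in $(1-\xi/\xi_*)^{1/\kappa_*}$ with non-zero first coefficient. Since $d\Pi/dz=\xi_*/z_*\neq0$ at that point,

$$\Pi(\xi)=\Pi_*+c_*(1-\xi/\xi_*)^{1/\kappa_*}+\dots,\qquad c_*\ne0. \tag{11}$$

The circle carries at least one such point, and only finitely many. By section 2 none of them is real, so they come in conjugate pairs.

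By singularity analysis [15, Theorem VI.5], the coefficient $B_p(\Lambda)$ is the sum over these points of

$$\frac{c_*\,\xi_*^{-p}\,p^{-1-1/\kappa_*}}{\Gamma(-1/\kappa_*)}\,(1+o(1)).$$

Keeping the points where $\kappa_*$ takes its largest value $\kappa$, we obtain the following.

**Theorem 2.** *If $B_2(\Lambda)\,\xi_{\max}>1$, then as $p\to\infty$*

$$B_p(\Lambda)=R^{-p}\,p^{-1-1/\kappa}\Big[\sum_{j=1}^JA_j\cos(p\theta_j+\phi_j)+o(1)\Big]. \tag{12}$$

*Here $1/R\ge B_2(\Lambda)$, $\kappa\ge2$ and $J\ge1$ are integers, the $A_j$ are positive, and the $\theta_j$ are distinct and lie in $(0,\pi)$. All these constants depend on $\Lambda$.*

Call $T(p)$ the sum of cosines. Over any $\ell$ consecutive integers, $\sum T(p)=O(1)$, whereas $\sum T(p)^2=\frac\ell2\sum A_j^2+O(1)$. Since $T$ is bounded, its positive part and its negative part each have a sum of order $\ell$. Hence there are $\ell$ and $\eta>0$ such that every block of $\ell$ integers contains a value $T>\eta$ and a value $T<-\eta$.

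Positive and negative virial coefficients therefore both recur with bounded gaps. The same argument applies to $(-1)^pT(p)$, so the signs do not settle into alternation either.

In three dimensions the growth ratio $1/R$ is at least $4-o(1)$, against $\pi/2$ in equ.(2). Appendix A2 shows that this growth is felt by orders $p$ proportional to $V$.

## 5. The density expansion in the thermodynamic limit

From now on $\Pi(\xi)$ is the series (1) with the limiting coefficients, and $z(\xi)$ is given by equ.(5) with those coefficients.

We use the following classical facts [16, chapters 3 and 4]:

- For $w>0$, $V^{-1}\log\Xi_\Lambda(w)$ converges along cubes to the equilibrium pressure $\Pi_{\rm eq}(w)$, which is convex in $\log w$.
- For small complex $\xi$, no partition function vanishes at $z(\xi)$, and $V^{-1}\log\Xi_\Lambda(z(\xi))\to\Pi(\xi)$ uniformly along cubes.
- For small complex $\xi$, the $k$-particle correlation functions converge, uniformly on bounded sets, to functions $\rho_k(x_1,\dots,x_k;\xi)$. These are analytic in $\xi$ and obey the Ruelle bound $\|\rho_k\|\le C^k$, where $\|\cdot\|$ is the supremum over the positions.

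Let $D$ be a bounded simply connected domain containing 0. We say that *the fluid continues to $D$* if $\Pi$ and all the $\rho_k$ extend analytically to $D$, the latter in the norm $\|\cdot\|$, and if for every compact $K\subset D$

$$\log^+\sup_{\xi\in K}\|\rho_k(\xi)\|=o\big(k^{d/(d-1)}\big)\qquad(k\to\infty). \tag{13}$$

This is much weaker than the Ruelle bound, since it allows any power of $k!$. No positivity and no decay of correlations are assumed. The activity

$$z(\xi)=\xi\exp\int_0^\xi\frac{\Pi'(t)-1}{t}\,dt$$

is then holomorphic in $D$.

The argument of section 3 is no longer available, because the density is not known to be a single-valued function of $z$. We recover that property by considering the probability that a thin shell is empty.

(i) *An exact factorization.* For a bounded set $A$ put

$$W_A(\xi)=1+\sum_{k\ge1}\frac{(-1)^k}{k!}\int_{A^k}\rho_k(\mathbf x;\xi)\,d\mathbf x. \tag{14}$$

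The $\rho_k$ vanish on overlapping configurations for small $\xi$, and hence throughout $D$. The sum therefore stops at the largest number of non-overlapping spheres with centres in $A$. So $W_A$ is holomorphic in $D$, and $W_A(0)=1$. For small $\xi$, inclusion–exclusion identifies $W_A$ with the limit of $\Xi_{\Omega\setminus A}/\Xi_\Omega$ as the cube $\Omega$ grows to $\mathbb R^d$.

Take $\Lambda=(0,L)^d$, $\Lambda^+=(-\sigma,L+\sigma)^d$ and the shell $S=\Lambda^+\setminus\Lambda$. Spheres on opposite sides of $S$ do not interact, so

$$\Xi_{\Omega\setminus S}=\Xi_\Lambda\,\Xi_{\Omega\setminus\Lambda^+}.$$

Dividing by $\Xi_\Omega$, passing to the limit and continuing analytically, we obtain

$$W_S(\xi)=\Xi_\Lambda(z(\xi))\,W_{\Lambda^+}(\xi)\qquad\text{in }D. \tag{15}$$

(ii) *The number of zeros.* The shell has volume $|S|=O(L^{d-1})$ and holds at most $n=O(L^{d-1})$ centres. On a compact set $K\subset D$, equ.(13) and equ.(14) give

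$$\log|W_S|\le|S|+\max_{k\le n}\log^+\sup_K\|\rho_k\|=o(L^d)=o(V). \tag{16}$$

Let $\varphi$ map the unit disc conformally onto $D$, with $\varphi(0)=0$, and let $s<s'<1$. By Jensen's formula, the number of zeros of $W_S\circ\varphi$ in $|t|\le s$ is at most

$$\frac{\log\max_{|t|=s'}|W_S(\varphi(t))|}{\log(s'/s)}=o(V).$$

Since $W_{\Lambda^+}$ is holomorphic, equ.(15) shows that every zero of $\Xi_\Lambda\circ z\circ\varphi$ is a zero of $W_S\circ\varphi$, with at least the same multiplicity. The function

$$F_L(t)=\Xi_\Lambda\big(z(\varphi(t))\big)\,e^{-V\Pi(\varphi(t))} \tag{17}$$

thus has $o(V)$ zeros in $|t|\le s$. It is bounded there by $e^{CV}$, and $V^{-1}\log|F_L|\to0$ uniformly near $t=0$.

By Appendix A1, these three properties imply that $V^{-1}\log|F_L|\to0$ in the mean along smooth arcs. Consequently, if $\alpha$ is any local inverse of $z$ near a point $w_*$, then

$$V^{-1}\log|\Xi_\Lambda(w)|\longrightarrow\mathrm{Re}\,\Pi(\alpha(w)) \tag{18}$$

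in $L^1$ on every segment in a small neighbourhood of $w_*$.

(iii) *Injectivity.* Suppose $z(a)=z(b)$ with $a\ne b$. Small disjoint neighbourhoods of $a$ and $b$ have images that share an open set. Near a suitable $w_*\ne0$ there are therefore two local inverses $\alpha$ and $\beta$ with disjoint ranges.

The left-hand side of equ.(18) does not depend on the choice of inverse. So $\Pi\circ\alpha$ and $\Pi\circ\beta$ have the same real part, and hence the same derivative. By $z\,\Pi'=\xi\,z'$ these derivatives are $\alpha(w)/w$ and $\beta(w)/w$. Thus $\alpha=\beta$, a contradiction.

For $w>0$ the left-hand side of equ.(18) also converges to $\Pi_{\rm eq}(w)$. The two limits agree almost everywhere, and both are continuous. We have proved the following.

**Theorem 3.** *If the fluid continues to $D$, then $z(\xi)$ is injective in $D$. Moreover $\mathrm{Re}\,\Pi(\xi)=\Pi_{\rm eq}(z(\xi))$ at every $\xi\in D$ where $z(\xi)>0$.*

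To express this in terms of coefficients, write

$$\rho_k=\sum_p\rho_{k,p}\,\xi^p,\qquad M_k(r)=\sum_p\|\rho_{k,p}\|\,r^p.$$

The contact theorem [17] reads $\Pi=\xi+2^{d-1}\rho_2(\sigma^+)$, and gives $|B_p|\le2^{d-1}\|\rho_{2,p}\|$ for $p\ge2$.

Suppose all the $M_k(r)$ are finite and $\log^+M_k(r)=o(k^{d/(d-1)})$. The fluid then continues to the disc $|\xi|<r$. By Theorem 3, $z=\xi+2^d\xi^2+\dots$ is injective there, and Bieberbach's inequality gives $r\le2^{1-d}$.

**Corollary.** *Let $r>2^{1-d}$. Either $M_k(r)=\infty$ for some $k$, or there is $c>0$ such that*

$$M_k(r)\ge\exp\big(c\,k^{d/(d-1)}\big)\quad\text{for infinitely many }k. \tag{19}$$

By contrast, the bounds of ref.[6] give $M_k(r)\le C^k$ for $r<0.2319\times2^{-d}$. In three dimensions, convergence with a Ruelle bound thus stops at a packing density between 0.028 and 0.25. No method that yields such a bound on a disc can reach the freezing density, which simulations place near 0.49.

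## 6. Discussion

### 6.1 Disordered phase

Theorem 3 applies to arbitrarily thin neighbourhoods of the real axis. Take $d=3$, and suppose that the fluid continues to a neighbourhood of each segment $[0,\xi']$ with $\xi'<\xi_1$.

On $(0,\xi_1)$ the functions $z$ and $\Pi$ are real. Also $z$ is positive, and $z'>0$ by injectivity. Theorem 3 gives $\Pi_{\rm eq}(z(\xi))=\Pi(\xi)$. So $\Pi_{\rm eq}$ is analytic at these activities, and the equilibrium density $w\,\Pi_{\rm eq}'(w)$ equals $\xi$. The continuation is therefore the stable equation of state, and it has crossed no phase transition.

Suppose in addition that $\Pi\to\infty$ as $\xi\to\xi_1$. Then $z(\xi)\to\infty$. For any $\eta<\xi_{fcc}=\pi\sqrt2/6$, confine the spheres to small balls around the sites of an fcc lattice of density $\eta$. This gives $\Pi_{\rm eq}(w)\ge\eta\log w-C_\eta$. By convexity, the limit of the equilibrium density at infinite activity is at least $\xi_{fcc}$. Hence

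$$\xi_1\ge\xi_{fcc}\cong0.7405>2/\pi. \tag{20}$$

The metastable branch with a pole at $2/\pi$ proposed in ref.[1] cannot, then, be obtained by continuing the dilute fluid within the class (13). This conclusion does not assume that a freezing transition exists.

### 6.2 Limiting coefficients

Our bounds do not apply to $R_\infty$, because the limits $p\to\infty$ and $V\to\infty$ need not commute.

Hard rods illustrate the obstacle. There $\Pi=\xi/(1-\xi)$ and $z=\Pi e^{\Pi}$, so $R_\infty=1$. Yet the two points $\Pi=\pm i\pi/2$, for which $|\xi|\cong0.844$, both give $z=-\pi/2$. A limiting pressure series can thus converge on a disc where the activity is not injective.

If $R_\infty>1/4$ for hard spheres, two things follow. First, equ.(19) or outright divergence holds for the correlation functions inside the disc of convergence of the pressure. Second, choose $1/4<r<R_\infty$ and $A$ such that $|B_p|\le Ar^{-p}$. Appendix A2, applied with $2A$, shows that in every large cube the correction $|B_p(\Lambda)-B_p|$ exceeds $|B_p|$ at some order $p\le CV$.

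The derivation of equ.(2) in ref.[1] does not settle the value of $R_\infty$ either. It assumes that the ring integral and the complete-graph integral of order $p$ have asymptotically the same modulus, which is not the case:

- The Fourier transform of the Mayer function attains its maximum modulus 8 only at the origin. By Laplace's method the ring integral is of order $8^pp^{-3/2}$.
- The complete graph forces the $p$ centres, one of them fixed, to form a set of diameter at most $\sigma$. On a grid of mesh $\varepsilon$, such a set lies in one of finitely many unions of cells of diameter at most $\sigma+2\sqrt3\,\varepsilon$. By the isodiametric inequality each union has volume $1+O(\varepsilon)$ at most. The integral is therefore at most $e^{o(p)}$.

## 7. Conclusion

In a container the activity is an injective function of the density on the disc of convergence of the virial series. This lowers the upper bound on the radius from close packing to $1/B_2$, and leads to the oscillating asymptotic form (12). In the thermodynamic limit, the shell identity (15) gives the same injectivity whenever the correlation functions continue with the growth (13). In three dimensions their density expansion is then limited to $\xi\le1/4$, and their continuation along the real axis is always the equilibrium one. The large-order behavior of the limiting coefficients $B_p$ remains open.

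## Appendix A1

Let $F_L$ be holomorphic near $|t|\le s$, and assume that:

- $|F_L|\le e^{CV}$ on that disc;
- $F_L$ has $o(V)$ zeros $t_j$ in $|t|<s$;
- $V^{-1}\log|F_L|\to0$ uniformly on $|t|\le t_0$, for some $0<t_0<s$.

We show that $V^{-1}\log|F_L|\to0$ in $L^1$ on every compact smooth embedded arc in $|t|<s$.

Form the Blaschke product

$$b_L(t)=\prod_j\frac{s(t-t_j)}{s^2-\bar t_jt}.$$

In the disc, each factor has modulus between $|t-t_j|/2s$ and 1. The integral of $|\log(|t-t_j|/2s)|$ along the arc is bounded uniformly in $t_j$. Since there are $o(V)$ factors, $V^{-1}\log|b_L|\to0$ in $L^1$ on the arc. For large $L$ all the zeros satisfy $|t_j|>t_0$, so this quantity also tends to zero uniformly on $|t|\le t_0/2$.

The function $u_L=V^{-1}\log|F_L/b_L|$ is harmonic in $|t|<s$. It is at most $C$ by the maximum principle, because $|b_L|=1$ on $|t|=s$. It tends to zero on $|t|\le t_0/2$.

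By Harnack's inequality the $u_L$ form a normal family. Every limit is harmonic and vanishes near the origin, and hence vanishes identically. So $u_L\to0$ locally uniformly. Adding $V^{-1}\log|b_L|$ proves the claim.

## Appendix A2

We show that *for $r>2^{1-d}$ and $A>0$ there is a constant $C$ such that, in every sufficiently large cube, $|B_p(\Lambda)|>Ar^{-p}$ for some $2\le p\le CV$.*

Fix $2^{1-d}<r_2<r_1<r$. Suppose that $|B_p(\Lambda)|\le Ar^{-p}$ for $2\le p\le n=\lfloor CV\rfloor$, along a sequence of growing cubes. Let $\tilde\Pi$ and $\tilde z$ be obtained by keeping only the terms $p\le n$ in the pressure series and in the exponent of equ.(5). They satisfy $\tilde z\,\tilde\Pi'=\xi\,\tilde z'$. On $|\xi|\le r_1$ both are bounded by a constant $C_0$ that depends only on $A$, $r$ and $r_1$.

The function $F=\Xi_\Lambda(\tilde z)\,e^{-V\tilde\Pi}$ equals $1+O(\xi^{n+1})$, and $|F|\le e^{2C_0V}$ on $|\xi|\le r_1$. By Schwarz's lemma,

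$$|F-1|\le(1+e^{2C_0V})\,(r_2/r_1)^{n+1}\qquad\text{on }|\xi|\le r_2 .$$

This tends to zero if we choose $C>2C_0/\log(r_1/r_2)$.

Along a subsequence, $\tilde\Pi$ and $\tilde z$ converge uniformly on $|\xi|\le r_2$ to holomorphic functions $\Pi_\infty$ and $z_\infty=\xi+2^d\xi^2+\dots$. By Rouché's theorem, each local inverse $\alpha$ of $z_\infty$ is a limit of local inverses of $\tilde z$. Since $F\to1$, we get

$$V^{-1}\log|\Xi_\Lambda(w)|\to\mathrm{Re}\,\Pi_\infty(\alpha(w)),$$

which is equ.(18). Step (iii) of section 5 then shows that $z_\infty$ is injective in $|\xi|<r_2$. Bieberbach's inequality gives $r_2\le2^{1-d}$, a contradiction.
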